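\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\textbf{Proof.}}
\newcommand{\epf}{\begin{flushright}$\Box$\end{flushright}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ht}{\widetilde{\mathcal{H}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
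\newcommand{\lo}{\mathfrak{l}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ch}{\widehat{\chi}}
\newcommand{\Qb}{\overline{Q}}
\begin{document}

\title{Schur-Weyl duality for Gan-Ginzburg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montarani defined a functor from twisted equivariant $D$-modules on the representation space of a quiver to modules over a Gan-Ginzburg algebra of rank $n$. For every quiver and every $n\geq 1$ we prove that this functor is fully faithful modulo its kernel, under an explicit nonresonance condition. When $n$ is coprime to the dimension vector the condition removes only finitely many hyperplanes of parameters, and for very general parameters the kernel is zero. In rank one this embeds $D$-modules into modules over a deformed preprojective algebra. For nonresonant parameters the finite dimensional images of irreducible $D$-modules are irreducible, and for $n\geq 2$ those supported at all vertices are rigid. For arbitrary parameters they are isotypic. We deduce irreducibility results for the Lie theoretic representations of rational generalized double affine Hecke algebras and for the Knizhnik-Zamolodchikov equations of $\mathfrak{gl}_N$.
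\end{abstract}
\maketitle

\section{Introduction}

Etingof, Loktev, Oblomkov and Rybnikov proposed to study symplectic reflection algebras and their quiver generalizations by means of Lie theory (see \cite{ELOR}). The subject of this paper is how much information survives the passage from one side to the other.

In \cite{CEE} Calaque, Enriquez and Etingof turn $D$-modules on $\mathfrak{sl}_N$ into modules over the Cherednik algebra of type $A$, and identify the images of irreducible $D$-modules on the nilpotent cone. An analogue in type $BC$ is given in \cite{EFM}. In \cite{Mo} Montarani extends the construction to an arbitrary quiver $Q$. For a dimension vector $\alpha$ let $U=\oplus_i\C^{\alpha_i}$, and let $\chi$ be a character of $\g=\prod_i\mathfrak{gl}_{\alpha_i}$ with $\chi\cdot\alpha=n$. She shows that for every $D$-module $M$ on $\Rep_\alpha(Q)$ the space
$$
F_{n,\chi}(M)=(M\otimes U^{\otimes n})^{\g}_{\chi}
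$$
is a module over a Gan-Ginzburg algebra $\A$ of rank $n$. For star-shaped quivers this gives representations of rational generalized double affine Hecke algebras (rational GDAHA) on tensor product multiplicity spaces of $\mathfrak{gl}_N$. Whether these are irreducible, and whether $M$ can be recovered from $F_{n,\chi}(M)$, is not decided there.

The space $F_{n,\chi}(M)$ is a module over a quantum Hamiltonian reduction $\HH$, and $\A$ acts through a homomorphism $\A\to\HH$. For affine quivers and special dimension vectors, closely related reductions are known to be spherical symplectic reflection algebras, by work of Holland \cite{H} in rank one and by \cite{EGGO,ELOR,L} in higher rank. For a wild quiver there is no such isomorphism, since $\A$ has exponential growth and $\HH$ has polynomial growth. Moreover $\HH$ contains the traces of all cycles, whereas $\A$ is generated by open paths. When $n$ is small compared to $\alpha$ there is no evident way to express the former through the latter.

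Our main result is that nevertheless no information is lost. For a dimension vector $0<\kappa\leq\alpha$ put
$$
w_\kappa=\frac12\sum_{a\in\Qb}\kappa_{t(a)}(\alpha-\kappa)_{h(a)}-\chi\cdot\kappa .
$$
Suppose that no $w_\kappa$ is an integer of absolute value at most $\kappa\cdot(\alpha-\kappa)$. We prove that $\A\to\HH$ is then a ring epimorphism, so that $F_{n,\chi}$ is fully faithful on equivariant $D$-modules modulo its kernel. The quiver, the dimension vector and the rank are arbitrary, and no positivity is imposed on $\chi$. If no $w_\kappa$ with $\kappa\neq\alpha$ is an integer, the kernel is zero. In particular, for $n=1$ and very general $\chi$, the whole category of $\chi$-twisted equivariant $D$-modules on $\Rep_\alpha(Q)$ is a full subcategory of the modules over a deformed preprojective algebra of Crawley-Boevey and Holland \cite{CBH}. A slightly stronger condition, which requires $n\geq2$, implies that the functor also captures all extensions of modules supported at every vertex.

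In the second part of the paper we consider finite dimensional modules. For all $\chi$ we show that a finite dimensional irreducible $\HH$-module is a multiple of a single irreducible $\A$-module. For nonresonant $\chi$ the multiplicity is one. Thus Montarani's representations of rational GDAHA are irreducible for all highest weights of a given type outside finitely many hyperplanes, provided $n$ is coprime to $\alpha$. The same follows for the monodromy of the Knizhnik-Zamolodchikov equation in the position of a vector representation. Finally, for $n\geq 2$ we obtain rigid modules over the Gan-Ginzburg algebras of wild quivers, although the corresponding modules of rank one can have moduli.

Our nonresonance condition is sufficient, and we show that it cannot be dropped, but we do not claim that it is necessary. We prove that $\A$ maps onto every finite dimensional quotient of $\HH$, but we do not know whether it maps onto $\HH$. We also do not decide whether every rigid $\A$-module comes from a $D$-module.

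The first proof realizes $\HH\otimes_\A\HH$ through a Koszul complex on a space of matrices, which we stratify by rank. Killing the local cohomology of strata by a weight estimate is Teleman's method \cite{Te}, which McGerty and Nevins \cite{MN} adapted to quantum Hamiltonian reduction. The second proof uses a Capelli type determinant attached to the quiver. It relies on the theory of Manin matrices \cite{CFR}, and it is modeled on Talalaev's determinant \cite{Ta}. It plays the role of an action of Schedler's necklace Hopf algebra \cite{Sch}, and we use it in the spirit of results on the stability of radicals such as \cite{LMS}.

In Section \ref{prelim} we fix notation. Section \ref{main} contains the main theorem and its proof. Finite dimensional modules are treated in Section \ref{findim}, and rational GDAHA in Section \ref{gdaha}.

\section{Gan-Ginzburg algebras and the functors $F_{n,\chi}$}\label{prelim}

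\subsection{The Gan-Ginzburg algebra.}
Let $Q$ be a finite quiver, with loops allowed, and let $I$ be its set of vertices. Let $\Qb$ be its double, with $a^{**}=a$. An arrow $a$ has tail $t(a)$ and head $h(a)$. Set $\epsilon(a,a^*)=1=-\epsilon(a^*,a)$ for $a\in Q$, and $\epsilon(a,b)=0$ if $b\neq a^*$. We use the notation of \cite{Mo}: $B=\oplus_i\C e_i$, $\mathcal{B}=B^{\otimes n}$, and $\mathcal{E}$ is the $\mathcal{B}$-bimodule generated by the arrows $(a)_\ell$ placed in positions $\ell=1,\dots,n$. Put $R=\mathcal{B}\rtimes\C[S_n]$. A nonzero parameter $\nu$ can be rescaled, and we take $\nu=-1$.

\begin{defi}[\cite{GG}]
The algebra $\A=\A_{n,\lambda,-1}(Q)$ is the quotient of $T_{\mathcal{B}}\mathcal{E}\rtimes\C[S_n]$ by the relations
\begin{align}
\sum_{a\in Q}[(a)_\ell,(a^*)_\ell]&=(\lambda)_\ell-\sum_{m\neq\ell}\sum_{i\in I}(e_i)_\ell(e_i)_ms_{\ell m},\tag{I}\\
[(a)_\ell,(b)_m]&=\epsilon(a,b)(e_{h(a)})_\ell(e_{t(a)})_ms_{\ell m}\qquad(\ell\neq m).\tag{II}
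\end{align}
We denote by $\At$ the quotient by the relations \emph{(II)} alone.
\end{defi}

For $n=1$ the algebra $\A$ is the deformed preprojective algebra $\Pi_\lambda(Q)$.

\subsection{Quantum Hamiltonian reduction.}
Fix a dimension vector $\alpha$ with all $\alpha_i>0$. Let $U_i=\C^{\alpha_i}$, $U=\oplus_iU_i$ and $G=\prod_i\mathrm{GL}(U_i)$. Let $\g$ be the Lie algebra of $G$, and $\s=[\g,\g]$. The Weyl algebra $W=\mathcal{D}(\Rep_\alpha(Q))$ is generated by the entries $a_{rs}$ of matrices $\ba\in W\otimes\Hom(U_{t(a)},U_{h(a)})$, $a\in\Qb$, with
$$
[a_{rs},b_{uv}]=\epsilon(a,b)\delta_{rv}\delta_{su}.
$$
The group $G$ acts on $W$ so that each $\ba$ is invariant. The Weil representation $\xi:\g\to W$ sends $x$ to the symmetrized quadratic element such that $[\xi(x),\cdot\,]$ is the action of $x$. It vanishes on scalars.

Letting $(a)_\ell$ act by $\ba$ in the $\ell$-th factor gives a homomorphism
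$$
\At\longrightarrow\mathbf{W}=(W\otimes\End(U^{\otimes n}))^G .
$$
By the first fundamental theorem of invariant theory (see \cite{LP}), $\mathbf{W}$ is generated by $W^G$ and the image of $\At$.

Put $\widehat\xi(x)=\xi(x)\otimes1+1\otimes x$. Since $G$ is reductive, the left ideal and the right ideal of $W\otimes\End(U^{\otimes n})$ generated by $\widehat\xi(\s)$ have the same $G$-invariants. These form an ideal of $\mathbf W$. The quotient by this ideal is an algebra over the polynomial ring $\mathcal{S}=\C[\ch_i:i\in I]$, where $\ch_i$ acts by the central element $\widehat\xi(e_i)/\alpha_i$. For $x=(x_i)\in\g$ we write $\ch(x)=\sum_i\ch_i\tr(x_i)$.

Fix a character $\chi=\sum_i\chi_i\tr_{U_i}$ with $\chi\cdot\alpha=n$, and let $\mathfrak m\subset\mathcal{S}$ be the ideal generated by the $\ch_i-\chi_i$. Let $\Ht$ be the localization of the above quotient at $\mathfrak{m}$, and let $\HH=\Ht/\mathfrak m\Ht$. Thus $\HH$ is the quantum Hamiltonian reduction of $W\otimes\End(U^{\otimes n})$ at $\chi$.

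Let $(c_{ij})$ be the matrix of the symmetrized Ringel form. The computation proving the main theorem of \cite[Section 3]{Mo} shows that (I) holds in $\Ht$ with $\lambda_i$ replaced by $\ch_i-\frac12\sum_jc_{ij}\alpha_j$. From now on we set
$$
\lambda_i=\chi_i-\frac12\sum_jc_{ij}\alpha_j,
$$
so that we have a homomorphism $\A\to\HH$.

\subsection{Equivariant $D$-modules.}
Let $\mathcal{C}_\chi$ be the category of $W$-modules with a compatible rational action of $G$ whose differential is $\xi-\chi$. On this category
$$
F_{n,\chi}(M)=F(M):=(M\otimes U^{\otimes n})^G.
$$
Every $W$-module has a largest submodule in $\mathcal{C}_\chi$, on which alone $F_{n,\chi}$ depends. The functor $F$ is represented by the projective object $W\otimes_{U(\g)}(U^{*\otimes n}\otimes\C_\chi)$, whose endomorphism algebra is opposite to $\HH$. Hence it identifies $\HH$-mod with the Serre quotient $\mathcal{C}_\chi/\ker F$. In particular it sends an irreducible object to an irreducible $\HH$-module or to zero. Montarani's functor is $F$ followed by restriction to $\A$.

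\section{Full faithfulness of the functors $F_{n,\chi}$}\label{main}

\subsection{The main theorem.}
For $0<\kappa\leq\alpha$ we write $\gamma=\alpha-\kappa$ and $\kappa\cdot\gamma=\sum_i\kappa_i\gamma_i$, and we set
$$
w_\kappa=\frac12\sum_{a\in\Qb}\kappa_{t(a)}\gamma_{h(a)}-\chi\cdot\kappa.
$$

\begin{defi}
The character $\chi$ is \emph{nonresonant of order $d\geq0$} if there is no $0<\kappa\leq\alpha$ for which $w_\kappa$ is an integer with $|w_\kappa|\leq\kappa\cdot\gamma+d$.
\end{defi}

\begin{rem}\label{hyperplanes}
For $\kappa=\alpha$ the condition says that $n>d$. Suppose that this holds, and that $n$ is coprime to $\gcd(\alpha_i)$. If $\kappa=t\alpha$ with $0<t<1$, then the first term of $w_\kappa$ is an integer and $\chi\cdot\kappa=tn$ is not. If $\kappa$ is not proportional to $\alpha$, then $w_\kappa$ is a nonconstant function on the affine space $\{\chi\cdot\alpha=n\}$. So the excluded characters form a finite union of hyperplanes in that space.
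\end{rem}

We call an $\HH$-module $L$ \emph{sincere} if it is generated by $(e_i)_1L$ for each $i\in I$. For irreducible $L$ this just means that all the spaces $(e_i)_1L$ are nonzero.

\begin{thm}\label{mainthm}
Let $Q$, $\alpha$ and $n\geq1$ be arbitrary.
\begin{itemize}
\item[(i)] If $\chi$ is nonresonant of order $0$, then $\A\to\HH$ is a ring epimorphism. Equivalently, $F_{n,\chi}:\mathcal{C}_\chi/\ker F\to\A\text{-}\mathrm{mod}$ is fully faithful.
\item[(ii)] If no $w_\kappa$ with $\kappa\neq\alpha$ is an integer, then $\ker F=0$, and $F_{n,\chi}:\mathcal{C}_\chi\to\A\text{-}\mathrm{mod}$ is fully faithful.
\item[(iii)] If $\chi$ is nonresonant of order $1$, then $\Ext^1_\A(L,L')=\Ext^1_\HH(L,L')$ for all $\HH$-modules $L,L'$ with $L$ sincere.
\end{itemize}
\end{thm}

The proof occupies the rest of this section. We construct a complex, and prepare three lemmas about it.

\subsection{A Koszul complex.}
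Let $E$ be a finite dimensional $G$-module on which scalars $z\in\C^\times$ act by $z^{-n}$. Consider the Chevalley-Eilenberg complex $W\otimes\wedge^\bullet\s\otimes E$, which computes $W\otimes^L_{U(\s)}E$. The ring $\mathcal{S}$ acts on it by
$$
\alpha_i\ch_i(v\otimes\omega\otimes f)=v\xi(e_i)\otimes\omega\otimes f-v\otimes\omega\otimes e_if .
$$
Let $P=P(E)$ be its localization at $\mathfrak m$. This is a bounded complex of flat $W$-modules with a compatible rational action of $G$. By Cartan's homotopy formula, up to a $W$-linear homotopy,
\begin{equation}\label{cartan}
x\in\g\ \text{ acts on $P$ as }\ (\text{left multiplication by }\xi(x))-\ch(x).
\end{equation}
In the same way, for a module $E'$ on which scalars act by $z^n$, let $P'=P'(E')$ be the localization of $E'\otimes\wedge^\bullet\s\otimes W$. This is a complex of right $W$-modules, and up to homotopy
\begin{equation}\label{cartanright}
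x\in\g\ \text{ acts on $P'$ as }\ \ch(x)-(\text{right multiplication by }\xi(x)).
\end{equation}
For a right module $M'$, the space $F'(M')=(M'\otimes U^{*\otimes n})^G$ is a right $\At$-module.

By the \emph{standard case} we mean $E=U^{*\otimes n}$ and $E'=U^{\otimes n}$. In this case $F(H_0P)$ and $F'(H_0P')$ are the left and the right regular $\Ht$-modules.

Let $U'$ and $G'$ be copies of $U$ and $G$, with $G'$ acting on $P'$. The group $\GG=G'\times G$ acts on
$$
\Psi=\bigoplus_i\Hom(U_i,U_i').
$$
Write $\ba$ for the matrix whose entries act on $P$, and $\ba'$ for the matrix whose entries act on $P'$ from the right. The entries of the matrices
$$
\theta_a=\psi\ba-\ba'\psi,\qquad a\in\Qb,\ \psi\in\Psi,
$$
are operators on $P'\otimes P\otimes\C[\Psi]$, indexed by the space $\Theta=\bigoplus_{a\in\Qb}U_{t(a)}\otimes U'^*_{h(a)}$. They commute with each other. Indeed, in two tensor factors the commutator of $\psi\ba$ and $\psi\bb$ is $\epsilon(a,b)\,\psi\otimes\psi$ composed with the flip. That of $\ba'\psi$ and $\bb'\psi$ is its negative, because the action is from the right.

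We can therefore form the total Koszul complex
$$
\K=P'\otimes P\otimes\C[\Psi]\otimes\wedge^\bullet\Theta .
$$
It is a bounded complex of free equivariant sheaves on $\Psi$. Let $\Psi^\circ\subset\Psi$ be the open orbit of invertible maps, which is affine, and let $\partial\Psi$ be its complement. Put
$$
T=\Gamma(\Psi,\K)^\GG,\qquad T^\circ=\Gamma(\Psi^\circ,\K)^\GG .
$$
Homological degree $d$ is cohomological degree $-d$. We have exact sequences
\begin{equation}\label{les}
H^{-d}_{\partial\Psi}(\K)^\GG\to H_d(T)\to H_d(T^\circ)\to H^{1-d}_{\partial\Psi}(\K)^\GG .
\end{equation}

\begin{lem}\label{global}
Let $L=F(H_0P)$ and $L'=F'(H_0P')$. Then $H_0(T)=L'\otimes_{\At}L$, and the augmentations $P\to H_0P$, $P'\to H_0P'$ induce a surjection $H_1(T)\to\Tor_1^{\At}(L',L)$.
\end{lem}
\pf\ Let $\overline T$ be defined like $T$, with $H_0P$ and $H_0P'$ in place of $P$ and $P'$. The kernel of $T\to\overline T$ has homology only in degrees $\geq1$. So this map is bijective on $H_0$ and surjective on $H_1$.

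Invariance under the scalars shows that the $j$-th term of $\overline T$ involves only $\C[\Psi]_{n-j}\otimes\wedge^j\Theta$. We have
$$
U'^{*\otimes n}\otimes_RU^{\otimes n}=S^n\Big(\bigoplus_iU_i\otimes U_i'^*\Big)=\C[\Psi]_n ,
$$
so $\overline T_0=L'\otimes_RL$. Similarly $\overline T_1=L'\otimes_R(\mathcal{E}\otimes\C[S_n])\otimes_RL$, with
$$
y\otimes(a)_1\otimes x\longmapsto y\otimes(a)_1x-y(a)_1\otimes x .
$$
The space $\overline T_2$ is spanned by elements $y\otimes((a)_1\wedge(b)_2)\otimes x$. Up to sign, such an element is sent to
$$
y\otimes(a)_1\otimes(b)_2x+y(a)_1\otimes(b)_2\otimes x-y\otimes(b)_2\otimes(a)_1x-y(b)_2\otimes(a)_1\otimes x,
$$
which is the derivative of relation (II). Since $R$ is semisimple, this is the complex that computes $\Tor_0$ and $\Tor_1$ from the presentation of $\At$ over $R$.
\epf

\begin{lem}\label{open}
We have $H_0(T^\circ)=(H_0P'\otimes_WH_0P)^G$. In the standard case $H_0(T)\to H_0(T^\circ)$ is the multiplication map $\Ht\otimes_{\At}\Ht\to\Ht$, and the chain map $F(P)\to T$, $x\mapsto1\otimes x$, induces a surjection $H_1(F(P))\to H_1(T^\circ)$.
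\end{lem}
\pf\ The stabilizer of the identity map $\psi=1$ is the diagonal copy of $G$. So $T^\circ$ is the $G$-invariant part of the Koszul complex of the entries of the $\ba-\ba'$ on $P'\otimes P$. By the Koszul resolution of $W$ as a bimodule and the flatness of $P$, this is quasi-isomorphic to $(P'\otimes_WP)^G$. This gives the first assertion.

Consider the standard case. Evaluation at $\psi=1$ contracts $U'^{*\otimes n}$ with $U^{\otimes n}$, so on $H_0$ it is multiplication. The complex $P'\otimes_WP$ is a localization of the Chevalley-Eilenberg complex of $\s$ with coefficients in $U^{\otimes n}\otimes P$, where $\s$ acts on $P$ through $\xi$. By \eqref{cartan}, on $H_q(P)$ this action is the differential of the action of $G$. Hence there is a spectral sequence
$$
E^2_{pq}=H_p(\s)\otimes F(H_qP)\ \Longrightarrow\ H_{p+q}(T^\circ).
$$
The localization coming from $P'$ does not change this page, since on it the two actions of $\mathcal{S}$ agree. The edge map is induced by $x\mapsto1\otimes x$. It is surjective in degree one because $H_1(\s)=0$.
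\epf

\subsection{Vanishing of local cohomology.}

\begin{lem}\label{vanishing}
\emph{(i)} In the standard case, if $\chi$ is nonresonant of order $d$, then $H^{-d}_{\partial\Psi}(\K)^\GG=0$.

\emph{(ii)} If no $w_\kappa$ with $\kappa\neq\alpha$ is an integer, then $H^1_{\partial\Psi}(\K)^\GG=0$ for all $E$ and $E'$.
\end{lem}
\pf\ The $\GG$-orbits in $\partial\Psi$ are indexed by the dimension vector $\kappa\neq0$ of the kernel. It is enough to prove the vanishing for the local cohomology along each orbit. We treat both parts together, with $d=-1$ in part (ii).

\emph{Step 1: reduction to a fiber.} Fix a point $\psi$ of the orbit, with kernel $K$ and image $J'$. Choose decompositions of $B$-modules $U=K\oplus J$ and $U'=J'\oplus C$. The normal space to the orbit is $\mathcal{N}=\Hom_B(K,C)$, of dimension $c=\kappa\cdot\kappa$. The unipotent radical of the stabilizer of $\psi$ has Lie algebra $\un\oplus\un'$, where $\un=\Hom_B(J,K)$ and $\un'=\Hom_B(C,J')$. Both have dimension $\kappa\cdot\gamma$.

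Let $h\in\g$ be the projector onto $K$, and let $h'\in\g'$ be minus the projector onto $C$. They generate a central torus in a Levi subgroup of the stabilizer. We record weights with respect to $(h,h')$. The spaces $\un$, $\un'$ and $\mathcal{N}$ have weights $(1,0)$, $(0,1)$ and $(-1,-1)$.

The local cohomology sheaf of the structure sheaf along the orbit sits in degree $c$. It has an exhaustive filtration by the order of the pole, whose quotients have fibers $S^m\mathcal{N}\otimes\det\mathcal{N}$, $m\geq0$. The invariant cohomology of an equivariant bundle on the orbit is the rational cohomology of the stabilizer with coefficients in its fiber. This in turn is the Levi invariant part of the cohomology of $\un\oplus\un'$. So it suffices to show that, for every $m$, the part of weight $(0,0)$ of
\begin{equation}\label{fiber}
\wedge^\bullet(\un\oplus\un')^*\otimes\K_\psi\otimes S^m\mathcal{N}\otimes\det\mathcal{N}\,[-c]
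\end{equation}
has no cohomology in degree $-d$. Here $\K_\psi$ is the fiber of $\K$ at $\psi$.

\emph{Step 2: the Koszul complex at $\psi$.} The matrices $\theta_a$ split into four blocks.
\begin{itemize}
\item The blocks $K\to J'$ have weight $(1,0)$. Their entries span the space $\lo\subset W$ of entries of the blocks $K\to J$ of the matrices $\ba$, acting on $P$.
\item The blocks $J\to C$ have weight $(0,1)$. Their entries span the space $\lo'\subset W$ of entries of the blocks $J'\to C$ of the matrices $\ba'$, acting on $P'$.
\item The blocks $J\to J'$ have weight $(0,0)$. Let $\Theta_0\subset\Theta$ be the corresponding summand.
\item The blocks $K\to C$ have weight $(1,1)$. Let $\Theta_1\subset\Theta$ be the corresponding summand.
\end{itemize}
The elements of $\lo$ commute, and $W$ is free over $S(\lo)$. Hence the Koszul complex of $\lo$ on $P$ is quasi-isomorphic to $P/\lo P$. Likewise that of $\lo'$ on $P'$ is quasi-isomorphic to $P'/P'\lo'$. Filter \eqref{fiber} by the exterior degrees in $(\un\oplus\un')^*$, $\Theta_0$ and $\Theta_1$. We see that a nonzero class of degree $-d$ forces a nonzero vector of weight $(0,0)$ in one of the spaces
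\begin{multline}\label{page}
\wedge^i\un^*\otimes\wedge^{i'}\un'^*\otimes H_p(P/\lo P)\otimes H_{p'}(P'/P'\lo')\\
\otimes\wedge^r\Theta_0\otimes\wedge^j\Theta_1\otimes S^m\mathcal{N}\otimes\det\mathcal{N}
\end{multline}
with
\begin{equation}\label{degree}
c+i+i'-p-p'-r-j=-d .
\end{equation}

\emph{Step 3: weights.} The generators of $W$ have $h$-weights $1$, $0$ and $-1$. Those of weight $1$ form a basis $x_k$ of $\lo$, and
$$
\dim\lo=\dim\lo'=\sum_{a\in\Qb}\kappa_{t(a)}\gamma_{h(a)}.
$$
Let $y_k$ be the elements of weight $-1$ with $[y_k,x_l]=\delta_{kl}$. Then $\xi(h)=\sum_kx_ky_k+\frac12\dim\lo$. So left multiplication by $\xi(h)$ is the scalar $\frac12\dim\lo$ on $P/\lo P$. By \eqref{cartan}, $h$ acts on $H_p(P/\lo P)$ by $\frac12\dim\lo-\ch(h)$.

This homology is the direct sum of its integral weight spaces, and it is a module over $\mathcal{S}_{\mathfrak m}$. For an integer $g\neq w_\kappa$ the element $g-\frac12\dim\lo+\ch(h)$ is invertible in $\mathcal{S}_{\mathfrak m}$. Thus $H_p(P/\lo P)$ vanishes unless $w=w_\kappa$ is an integer, and then it is of pure $h$-weight $w$.

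Similarly $\xi(h')\in W\lo'-\frac12\dim\lo'$, and $\ch(h')=-\sum_i\ch_i\kappa_i$. So by \eqref{cartanright} the space $H_{p'}(P'/P'\lo')$ is of pure $h'$-weight $w$.

If \eqref{page} contains a nonzero vector of weight $(0,0)$, then $w$ is therefore an integer and
$$
w+j-m-c=i=i'.
$$
Substituting this in \eqref{degree} gives
\begin{equation}\label{key}
i+d=p+p'+r+m-w .
\end{equation}

\emph{Step 4: conclusion.} In part (ii), integrality forces $\kappa=\alpha$. Then $i=0$ and $w=-n$, so \eqref{key} gives $d\geq n$. This contradicts $d=-1$.

In the standard case, all $h$-weights of $W/\lo W$ and of $E=U^{*\otimes n}$ are $\leq0$, and all $h$-weights of $\wedge^p\s$ are $\leq p$. Hence $w\leq p$. In the same way $w\leq p'$. So $p+p'\geq2\max(w,0)$, and \eqref{key} gives
$$
|w|\leq i+d\leq\kappa\cdot\gamma+d .
$$
This is excluded by nonresonance.
\epf

\subsection{Proof of Theorem \ref{mainthm}.}
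(i) Take the standard case. By \eqref{les} and the three lemmas, the multiplication map $\Ht\otimes_{\At}\Ht\to\Ht$ is injective, hence bijective. So $\At\to\Ht$ is a ring epimorphism. Then so is its composition with the surjection $\Ht\to\HH$, and hence so is $\A\to\HH$. A homomorphism of rings is an epimorphism exactly when restriction of modules is fully faithful.

(ii) By \eqref{les} and the lemmas, the natural map
$$
F'(H_0P')\otimes_{\At}F(M)\longrightarrow(H_0P'\otimes_WM)^G
$$
is surjective for $M=H_0P(E)$, and for all $E$ and $E'$. Every $M\in\mathcal{C}_\chi$ is a quotient of a direct sum of such modules, so the map is surjective for $M$ as well. For $M\in\mathcal{C}_\chi$ its target is $(E'\otimes M)^G$. If $F(M)=0$, all isotypic components of $M$ therefore vanish. The hypothesis also implies nonresonance of order $0$, so (i) applies.

(iii) Take the standard case again. Now $H_1(T)\to H_1(T^\circ)$ is injective. By Lemma \ref{open}, $H_1(T)$ is then spanned by the classes $1\otimes x$ with $x\in H_1(F(P))$. The augmentation of $P$ kills these classes. So Lemma \ref{global} gives $\Tor_1^{\At}(\Ht,\Ht)=0$.

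Since $\At\to\Ht$ is an epimorphism, we have $\Ht\otimes_{\At}L=L$ for every $\Ht$-module $L$. Writing $L$ as a quotient of a free $\Ht$-module, we also get $\Tor_1^{\At}(\Ht,L)=0$. Let
$$
0\to L'\to L''\to L\to0
$$
be an exact sequence of $\A$-modules with $L$ and $L'$ as in the statement. By the five lemma $L''=\Ht\otimes_{\At}L''$, so this is a sequence of $\Ht$-modules.

Relation (I) holds on $L''$ both with $\chi$ and with $\ch$. Hence $(\ch_i-\chi_i)(e_i)_1$ acts by zero on $L''$. The central element $\ch_i-\chi_i$ kills $L$ and $L'$, so it induces an $\HH$-linear map $L\to L'$. This map vanishes on $(e_i)_1L$, and so it is zero because $L$ is sincere. Therefore $L''$ is an $\HH$-module. By (i), equivalence of extensions means the same over $\A$ and over $\HH$.
\epf

\section{Finite dimensional representations}\label{findim}

A fully faithful functor need not preserve irreducibility. In this section we show that ours does so for finite dimensional modules.

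\subsection{A Capelli determinant for quivers.}
Let $Y=\oplus_iY_i$ be a finite dimensional $B$-module. Choose arbitrary linear maps $X_a:Y_{t(a)}\to Y_{h(a)}$ for $a\in\Qb$, and put
$$
\Omega=\sum_{a,b\in\Qb}\epsilon(a,b)\,X_a\otimes X_b .
$$
Let $\sigma_Y$ and $\sigma_U$ be the flips of $Y\otimes Y$ and $U\otimes U$. The operator $\sigma_Y\Omega$ preserves each $Y_i\otimes Y_j$, and it changes sign under conjugation by $\sigma_Y$. So there is an algebra $\T$ generated by the entries of a block diagonal matrix $X\in\T\otimes\End_B(Y)$, with defining relations
$$
[X^{(1)},X^{(2)}]=\sigma_Y\Omega .
$$
It is the tensor product of a Weyl algebra and a polynomial ring, and in particular it is a domain.

Let $u$ be a central variable. Consider the matrix
$$
\bM=u+X-\sum_{a\in\Qb}\ba\otimes X_a
$$
on the space $\mathbf V=\oplus_iU_i\otimes Y_i$, with entries in $(W\otimes\T)[u]$. Let $\Delta$ be its column determinant. By a \emph{coefficient} of $\Delta$ we mean the element of $W$ obtained by applying a linear functional on $\T[u]$.

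\begin{lem}\label{capelli}
The coefficients of $\Delta$ lie in $W^G$. As $Y$ and the $X_a$ vary, they generate $W^G$. Moreover, for $b\in\Qb$,
\begin{equation}\label{conj}
\Delta^{-1}\bb\,\Delta=\bb-\epsilon(b,b^*)\,\tr_Y(\bM^{-1}X_{b^*}),
\end{equation}
where the inverses are expanded in powers of $u^{-1}$.
\end{lem}
\pf\ On $\mathbf V\otimes\mathbf V$ we have $[\bM^{(1)},\bM^{(2)}]=(\sigma_Y+\sigma_U)\Omega$. This is unchanged by left multiplication by the flip $\sigma_U\sigma_Y$, which says that $\bM$ is a Manin matrix. We use two facts about such matrices (see \cite{CFR}). The column determinant is invariant under conjugation by matrices of scalars. Cramer's rule $\bM^{\mathrm{adj}}\bM=\Delta$ holds, where $\bM^{\mathrm{adj}}$ is the usual adjugate formed from column minors. The first fact shows that $\Delta$ is $G$-invariant.

Up to terms of degree less than $k$ in $W$, the coefficient of $u^{\dim\mathbf V-k}$ in $\Delta$ is $\pm\tr\wedge^k(\sum_a\ba\otimes X_a)$. By Newton's formulas, these symbols generate the functions
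$$
\sum_p\tr\,p(\ba)\,\tr\,p(X_a),
$$
where $p$ runs over the cycles of a given length. Traces of cycles of a given length that are not rotations of each other are linearly independent functions of the $X_a$ when $Y$ is large. So we obtain all the $\tr\,p(\ba)$. These generate $\mathrm{gr}\,W^G$ by \cite{LP}, which proves the second assertion.

The derivation $\delta=[\,\cdot\,,b_{rs}]$ sends the entries of $\bM$ to scalars. Precisely, $\delta\bM=\epsilon(b,b^*)E_{sr}\otimes X_{b^*}$, where $E_{sr}$ is a matrix unit. The Leibniz rule therefore gives $\delta\Delta=\tr(\bM^{\mathrm{adj}}\,\delta\bM)$. In matrix form,
$$
\Delta\bb-\bb\Delta=\epsilon(b,b^*)\,\tr_Y(\bM^{\mathrm{adj}}X_{b^*}).
$$
Since $\bM^{\mathrm{adj}}=\Delta\bM^{-1}$, this is \eqref{conj}.
\epf

The point of \eqref{conj} is that its right hand side contains no traces over $U$. It is a series in matrix products of the $\ba$, that is, in open paths.

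\subsection{Irreducibility and rigidity.}

\begin{thm}\label{isotypic}
For every $\chi$, a finite dimensional irreducible $\HH$-module $L$ is a direct sum of copies of one irreducible $\A$-module.
\end{thm}
\pf\ Let $A$ be the image of $\A$ in $\End(L)$, and let $\mathfrak r$ be its radical. The determinant $\Delta$ commutes with $R$. By \eqref{conj}, conjugation by $\Delta$ defines a homomorphism
$$
\varphi:A\to A\otimes\T[[u^{-1}]],\qquad x\Delta=\Delta\varphi(x),\qquad\varphi(x)\equiv x\ \bmod u^{-1}.
$$
We claim that $\varphi(\mathfrak r)\subset\mathfrak r\otimes\T[[u^{-1}]]$.

Suppose not. Reduce $\varphi(\mathfrak r)$ modulo $\mathfrak r$, and let $u^{-m}$ be the first power of $u^{-1}$ that occurs. The coefficients of $u^{-m}$ in these reductions form a nonzero $A/\mathfrak r$-subbimodule $\mathfrak a$ of $(A/\mathfrak r)\otimes\T$. Since $\mathfrak r$ is nilpotent, so is $\mathfrak a$. Now $A/\mathfrak r$ is a product of matrix algebras $A_j$, so $\mathfrak a=\oplus_jA_j\otimes\T_j$ for certain subspaces $\T_j\subset\T$. These are nilpotent, hence zero, because $\T$ is a domain. This contradiction proves the claim.

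If $v\in L$ is killed by $\mathfrak r$, then $x\Delta v=\Delta\varphi(x)v=0$ for all $x\in\mathfrak r$. So the $A$-socle of $L$ is stable under the coefficients of $\Delta$. By Lemma \ref{capelli} it is stable under $W^G$, and hence under $\HH$. Thus it is all of $L$, and $A$ is semisimple.

Let $z$ be a central idempotent of $A$. The idempotents $z$ and $\varphi(z)$ commute and agree modulo $u^{-1}$, so they are equal. Hence $z$ commutes with every $\Delta$, and so with $\HH$. It follows that $z$ is $0$ or $1$.
\epf

We call a finite dimensional irreducible $\A$-module \emph{rigid} if it is an isolated point of the moduli variety of irreducible $\A$-modules of its dimension.

\begin{thm}\label{irreducible}
Let $\chi$ be nonresonant of order $0$.
\begin{itemize}
\item[(i)] The finite dimensional irreducible $\HH$-modules are irreducible and pairwise nonisomorphic over $\A$.
\item[(ii)] The algebra $\A$ maps onto every finite dimensional quotient of $\HH$.
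\item[(iii)] If $\chi$ is nonresonant of order $1$, then every sincere finite dimensional irreducible $\HH$-module is a rigid $\A$-module.
\end{itemize}
\end{thm}
\pf\ Part (i) follows from Theorem \ref{isotypic} and Theorem \ref{mainthm}(i).

For (ii), let $\overline\HH$ be a finite dimensional quotient, and let $A$ be the image of $\A$ in it. If $A\neq\overline\HH$, the $\A$-module $\overline\HH/A$ has an irreducible quotient $L$. By (i), $L$ is the restriction of an $\HH$-module. The map $\overline\HH\to L$ is $\A$-linear, hence $\HH$-linear, and it kills $1$. So it is zero, which is absurd.

For (iii) we use the following result of Etingof and Schedler \cite[Theorem 1.4]{ES}. Suppose that the associated graded of a filtered algebra is finite over its center, and that the spectrum of this center has finitely many symplectic leaves for the induced bracket. Then the algebra has finitely many finite dimensional irreducible modules.

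This applies to $\HH$ with the filtration by degree in $W$, the bracket having degree $-2$ by parity. Indeed $\mathrm{gr}\,\HH$ is finite over a central Poisson subalgebra, which is a quotient of the coordinate ring of the quiver variety $\mu^{-1}(0)/\!/G$. Here $\mu$ is the moment map on $\Rep_\alpha(\Qb)$. That variety has finitely many leaves (see \cite{BS}), and the property passes to Poisson varieties finite over it.

Now let $L$ be as in (iii), and suppose that it is not rigid. Then it has a deformation $L_t$ over $\C[[t]]$, as an $\A$-module, with nonconstant character. By Theorem \ref{mainthm} and induction, the $L_t/t^kL_t$ form a compatible system of $\HH$-modules. So $L_t$ is a deformation of $L$ as an $\HH$-module. The moduli variety of irreducible $\HH$-modules of this dimension is finite, so the character of $L_t$ is constant. This is a contradiction.
\epf

\begin{rem}
Rank one is really different. Let $Q$ have $r\geq2$ arrows from vertex $1$ to vertex $2$. Take $\alpha=(1,1)$, $M=\C[x_1,\dots,x_r]$ and $\chi=(k+n+r/2,\,-k-r/2)$ with $k\geq0$. Then $F(M)$ is the sum, over $0\leq j\leq n$, of $\binom nj$ copies of $S^{k+j}\C^r$, and it is sincere. We have $\kappa\cdot\gamma=0$ for all $\kappa$, and
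$$
w_{(1,0)}=-k-n,\qquad w_{(0,1)}=k+r .
$$
So $F(M)$ is irreducible for all $n$ and rigid for $n\geq2$. For $n=1$, $r=3$ and $k=1$ it has dimension vector $(3,6)$. By \cite{CB} it then lies in a $20$-dimensional family of irreducible $\Pi_\lambda(Q)$-modules.
\end{rem}

\section{Representations of rational GDAHA}\label{gdaha}

\subsection{Irreducibility of the Lie theoretic representations.}
Let $D$ be a star-shaped graph with $m$ legs that is not a finite Dynkin diagram. Let $Q$ be $D$ with all edges oriented toward the node $0$. Label the vertices of the $k$-th leg by $(k,s)$, $1\leq s<\ell_k$, and fix a dimension vector with
$$
N=\alpha_{(k,0)}=\alpha_0>\alpha_{(k,1)}>\dots>\alpha_{(k,\ell_k-1)}>\alpha_{(k,\ell_k)}=0 .
$$
For positive integers $b=(b_{ks})$, let $V_k$ be an irreducible $\mathfrak{gl}_N$-module whose highest weight is $\sum_sb_{ks}\omega_{N-\alpha_{(k,s)}}$ modulo multiples of $\omega_N$. Every finite dimensional irreducible module of dimension greater than one has this form. Let $\chi'$ be the character of $\mathfrak{gl}_N$ that agrees on scalars with the action on the tensor product below, and put
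$$
E_n(b)=(V_1\otimes\dots\otimes V_m\otimes(\C^N)^{\otimes n})^{\mathfrak{gl}_N}_{\chi'} .
$$
By \cite[Section 5]{Mo}, the rational GDAHA of \cite{EGO} acts on $E_n(b)$. Its image is generated by $S_n$ and the Casimir tensors $\Omega_{k,m+i}$, for $1\leq k\leq m$ and $1\leq i\leq n$.

Define $\chi(b)$ by
$$
\chi_{(k,s)}=b_{ks}+\tfrac12(\alpha_{(k,s-1)}-\alpha_{(k,s+1)}),\qquad\chi\cdot\alpha=n .
$$
By \cite[Section 7]{Mo}, the rational GDAHA is $e_0^{\otimes n}\A e_0^{\otimes n}$, and
$$
E_n(b)=e_0^{\otimes n}F_{n,\chi(b)}(\C[\Rep_\alpha(Q)]).
$$
Here we disregard twists of the $V_k$ by characters, which only shift the generators by scalars.

\begin{thm}\label{gdahathm}
For all $b$, the representation $E_n(b)$ of the rational GDAHA is a multiple of an irreducible one. If $\chi(b)$ is nonresonant of order $0$, then it is irreducible or zero. If $n$ is coprime to $\gcd(\alpha_i)$, this holds for all $b$ outside a finite union of affine hyperplanes.
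\end{thm}
\pf\ The $W$-module $\C[\Rep_\alpha(Q)]$ is irreducible, so its image under $F_{n,\chi(b)}$ is an irreducible $\HH$-module or zero. This image is finite dimensional because $Q$ has no oriented cycles. Cutting by an idempotent sends an irreducible module to an irreducible module or to zero. Now apply Theorem \ref{isotypic}, Theorem \ref{irreducible}(i) and Remark \ref{hyperplanes}.
\epf

\begin{coro}
Let $n=1$, and let $z_1,\dots,z_m\in\C$ be distinct. For all $b$ outside a finite union of affine hyperplanes, such that $E_1(b)\neq0$, the Knizhnik-Zamolodchikov equation
$$
\frac{df}{dz}=\hbar\sum_{k=1}^m\frac{\Omega_{k,m+1}}{z-z_k}\,f,\qquad f(z)\in E_1(b),
$$
has irreducible monodromy for all $\hbar$ outside a discrete subset of $\C$.
\end{coro}
\pf\ The monodromy $M_k(\hbar)$ along a simple loop around $z_k$ is entire in $\hbar$. The function $(M_k(\hbar)-1)/2\pi i\hbar$ equals $\Omega_{k,m+1}$ at $\hbar=0$. By Theorem \ref{gdahathm} these operators generate $\End(E_1(b))$ at $\hbar=0$. By analyticity they do so outside a discrete set.
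\epf

\subsection{A resonant example.}
The exceptional hyperplanes cannot be removed. Take $N=3$, $m=4$, $n=1$ and $p\geq2$. Let $V_1$, $V_2$ and $V_3$ have highest weight $(p,1,0)$, and let $V_4^*$ have highest weight $(3p+1,2,1)$. Then $E_1(b)$ is the space of singular vectors of weight $(3p+1,2,1)$ in $V_1\otimes V_2\otimes V_3\otimes\C^3$.

The first coordinate of this weight is as large as possible. So these vectors lie in $(\C^2)^{\otimes3}\otimes v$, where $v$ is the highest vector of $\C^3$ and $\C^2\subset V_k$ is the subspace on which the matrix unit $E_{11}$ acts by $p$. They are the $\mathfrak{gl}_2$-singular vectors of weight $(2,1)$ in $(\C^2)^{\otimes3}$, so $\dim E_1(b)=2$.

On this space $\Omega_{k,5}$ acts by the scalar $p$ for $k\leq3$, and $\sum_{k=1}^4\Omega_{k,5}$ is a scalar by equivariance. Thus $E_1(b)$ is the sum of two copies of a one dimensional representation. It is isotypic, as Theorem \ref{isotypic} requires, but it is not irreducible.

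\end{document}
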